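\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Central Limit Theorem for Generalized Linear Spectral Statistics of High-dimensional Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

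\begin{abstract}
We give a short proof of the central limit theorem of Hu, Yang and Han for the generalized linear spectral statistics (GLSS) $\tr f(S_n)B_n$ of a sample covariance matrix $S_n$. The proof needs only a finite fourth moment, allows a general population covariance, and treats all ranks of $B_n$ together. We reveal the observations one at a time and replace those not yet revealed by their deterministic equivalent. A telescoping identity for determinants then produces the martingale and the bias at once, and the covariance follows from the scalar equation $dv/dt=v^2$. Neither a truncation of the data matrix nor a tightness argument for the resolvent process is needed. The only size condition on $B_n$ is a normalization of its Frobenius norm.
\end{abstract}

\noindent\textbf{MSC.} Primary 60B20, 62H10; secondary 60F05.\\
\textbf{Keywords.} Sample covariance matrix, generalized linear spectral statistics, martingale, deterministic equivalent.

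\section{Introduction}

Many procedures in multivariate analysis are functions of the sample covariance matrix
\[
S_n=\frac1N\sum_{j=1}^N\Sigma_n^{1/2}x_jx_j^*\Sigma_n^{1/2},
\]
where $x_1,\dots,x_N$ are the columns of an $n\times N$ matrix $X_n=(X_{ij})$ with i.i.d.\ standardized entries. For comparable $n$ and $N$, Bai and Silverstein \cite{BS04} proved a central limit theorem (CLT) for $\tr f(S_n)$, and their condition on the value of the fourth moment was relaxed in \cite{PZ08,NY16}. Their proof truncates the entries, decomposes the resolvent into Doob martingale differences, proves tightness in the spectral parameter, and computes the bias by a separate expansion. This scheme remains in use \cite{HP26,YZ26}. Proofs by characteristic functions were given for $\Sigma_n=I$ in \cite{LP09,Sh11}.

Eigenvectors enter through the generalized linear spectral statistics (GLSS) $\tr f(S_n)B_n$, where $B_n$ is a non-random Hermitian matrix of rank $k_n$. The case $k_n=1$ was studied in \cite{BMP07,PZ08,Ya20}, and the analogue for Wigner matrices in \cite{CES23}. Hu, Yang and Han \cite{HYH} obtained the CLT for every rank, with normalization $\sqrt{N/k_n}$, under a finite fourth moment. They adapt their argument to the two regimes $k_n\asymp n$ and $k_n=o(n)$, and use a two-step truncation in the second.

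The aim of this paper is a simpler proof of their theorem. The resolvent $(S_n-zI)^{-1}$ has a deterministic equivalent $(b\Sigma_n-zI)^{-1}$ with a scalar $b=b(z)$. We join the two by inverting the matrices
\begin{equation}\label{path}
D_j=\frac1N\sum_{i\le j}\Sigma_n^{1/2}x_ix_i^*\Sigma_n^{1/2}+\Big(1-\frac jN\Big)b\,\Sigma_n-zI,\qquad 0\le j\le N.
\end{equation}
The matrix $D_j$ depends only on the first $j$ observations, so we never have to compute the conditional expectation of a resolvent. Moreover, $\det D_j/\det D_{j-1}$ depends on $x_j$ through a single quadratic form. Differentiating the logarithms of these ratios in the direction $B_n$ and summing over $j$ gives the resolvent form of the centered GLSS.

Three lines of earlier work supply ideas used here. Firstly, adding rank-one terms one at a time goes back to Mar\v{c}enko and Pastur \cite{MP67}. Cheng and Montanari \cite{CM24} used a martingale interpolation of the type \eqref{path} to obtain deterministic approximations in ridge regression, and the random characteristics of \cite{vSW19} are a continuous-time relative. Secondly, telescoping a log-determinant into a martingale is the idea of Girko's method of perpendiculars \cite{Gi79}. Thirdly, Li, Li and Wang \cite{LLW26} recently treated weighted resolvent traces as derivatives of perturbed log-determinants. They take $B_n$ to be a function of $\Sigma_n$ and the entries to be real, with $\E X_{11}^4=3$ and $4+\delta$ moments. In that setting they obtain the compact form of the kernel $C_n^1$ below and of the corresponding bias. Their proof starts from an existing joint CLT for linear spectral statistics and takes the bias from \cite{HYH}.

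Our contribution is to carry the interpolation \eqref{path} to the scale of the fluctuations. This has the following benefits.
\begin{itemize}
\item One argument covers all ranks, because $B_n$ enters the estimates only through $\|B_n\|_F$.
\item One identity, \eqref{key}, gives both the martingale and the bias. The quantities in it are controlled by second moments and Gronwall's inequality.
\item No earlier CLT for random matrices and no local law is used. From random matrix theory we need only the basic properties of the Mar\v{c}enko--Pastur law and the convergence in probability of the extreme eigenvalues. In particular, taking $B_n=I$ reproves the CLT of \cite{BS04}.
\end{itemize}

Section \ref{results} states the results and works out two examples. Appendix \ref{aux} collects three standard tools, and Appendix \ref{proof} proves the CLT. Appendix \ref{translate} translates our formulas into those of \cite{HYH}.

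\medskip
\noindent\textbf{Notations.} We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, $\circ$ for the Hadamard product, and $\av{A}=N^{-1}\tr A$. For a matrix, $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/(2i)$. Conditional expectation given $x_1,\dots,x_j$ is $\E_j$. A quantity with index $j$ is \emph{predictable} if it is a function of $x_1,\dots,x_{j-1}$. A prime means evaluation at a second point $z'$ and never denotes a derivative. Constants $C$ do not depend on $n$, $j$, $z$ or $z'$. We take $n$ large and often drop it from the notation.

\section{Asymptotic Results for GLSS}\label{results}

\subsection{Preliminaries on the sample covariance matrix}

Let $c_n=n/N$, let $H_n$ be the empirical spectral distribution of $\Sigma_n$, and let $F^{c_n,H_n}$ be the associated Mar\v{c}enko--Pastur law. We use the following standard facts \cite{Si95,BS04,BS10}. The support of $F^{c_n,H_n}$ lies in
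\begin{equation}\label{support}
\big[\lambda_{\min}(\Sigma)(1-\sqrt{c_n})_+^2,\ \lambda_{\max}(\Sigma)(1+\sqrt{c_n})^2\big].
\end{equation}
The companion law $\underline F=(1-c_n)\mathbb I_{[0,\infty)}+c_nF^{c_n,H_n}$ is a probability distribution on $[0,\infty)$. Its Stieltjes transform $m=\int(x-z)^{-1}d\underline F(x)$, denoted by $\underline m_n^0(z)$ in \cite{HYH}, satisfies
\begin{equation}\label{MP}
z=-\frac1m+\av{\Sigma\Sb^{-1}},\qquad \Sb=I+m\Sigma .
\end{equation}
Define
\begin{gather*}
b=-zm=\int\frac{z}{z-x}\,d\underline F(x),\qquad M=(b\Sigma-zI)^{-1}=-z^{-1}\Sb^{-1},\\
R=b\,\Sigma^{1/2}M\Sigma^{1/2}=m\Sigma\Sb^{-1},\qquad a=a(z,z')=\av{RR'}.
\end{gather*}
Multiplying \eqref{MP} by $m$, and subtracting \eqref{MP} at two points, we get respectively
\begin{equation}\label{basic}
\av R=1-b,\qquad (m'-m)(1-a)=mm'(z'-z).
\end{equation}

\subsection{Main results}

\begin{assumption}\label{asa}
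The $X_{ij}$ are i.i.d.\ with a law that does not depend on $n$. They satisfy $\E X_{11}=0$, $\E|X_{11}|^2=1$ and $\E|X_{11}|^4<\infty$. The ratio $c_n$ tends to $c\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{asb}
The matrices $\Sigma_n\succeq0$ and $B_n$ are non-random and Hermitian, with $\sup_n\|\Sigma_n\|<\infty$. Either $X_{11}$, $\Sigma_n$ and $B_n$ are real (the real case), or $\E X_{11}^2=0$ (the complex case).
\end{assumption}

Put $\upsilon_X=1+|\E X_{11}^2|^2$, $\mu_X=\E|X_{11}|^4-|\E X_{11}^2|^2-2$, and
\[
d_-=\liminf_n\lambda_{\min}(\Sigma_n)(1-\sqrt c)_+^2,\qquad d_+=\limsup_n\lambda_{\max}(\Sigma_n)(1+\sqrt c)^2 .
\]
A \emph{test function} is analytic in a neighborhood of $[d_-,d_+]$ and real on the real axis. Complex-valued analytic functions are linear combinations of two test functions. Let $\Gamma$ be a positively oriented contour around $[d_-,d_+]$, on and inside which the test functions are analytic. The centered GLSS is
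\[
\Theta_n(f)=\tr f(S_n)B_n-\frac1{2\pi i}\oint_\Gamma f(z)\tr(zI+zm\Sigma_n)^{-1}B_n\,dz .
\]
It may be defined arbitrarily when $\Gamma$ fails to enclose the spectrum of $S_n$, an event whose probability tends to zero.

The mean and covariance depend on $B$ through a single matrix $\dot R$, defined by
\begin{equation}\label{Rdot}
K=\Sigma^{1/2}MBM\Sigma^{1/2},\qquad g=\frac{\av K}{1-a(z,z)},\qquad \dot R=b\,(K+gR^2-gR).
\end{equation}
Set
\begin{gather*}
e_n(z)=-(\upsilon_X-1)\frac{\av{\dot RR}}{1-a(z,z)}-\mu_X\av{\dot R\circ R},\\
C_n^1(z,z')=\frac{\av{\dot R\dot R'}}{1-a}+\frac{\av{\dot RR'}\av{R\dot R'}}{(1-a)^2},\qquad
C_n^2(z,z')=\av{\dot R\circ\dot R'}.
\end{gather*}
For test functions $f_1,\dots,f_r$, let $\Theta_n=(\Theta_n(f_k))_{k\le r}$ and $\omega_n=(\omega_n(f_k))_{k\le r}$, where
\[
\omega_n(f)=\frac1{2\pi i}\oint_\Gamma f(z)e_n(z)\,dz,
\]
and let $\Omega_n$ be the $r\times r$ matrix with entries
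\[
(\Omega_n)_{kl}=-\frac1{4\pi^2}\oint_\Gamma\oint_\Gamma f_k(z)f_l(z')\big(\upsilon_XC_n^1+\mu_XC_n^2\big)(z,z')\,dz\,dz' .
\]
By Lemma \ref{stable}, $M$, $e_n$, $C_n^1$ and $C_n^2$ are analytic near any compact set disjoint from $[d_-,d_+]$ once $n$ is large. The choice of contours is therefore immaterial, and we take $\Gamma$ symmetric about the real axis and not passing through $0$.

\begin{theorem}[Frobenius normalization]\label{main}
Suppose that Assumptions \ref{asa} and \ref{asb} hold and that $\|B_n\|_F^2=O(N)$. Then:

(i) $\omega_n$ and $\Omega_n$ are bounded, and the sequence $\Theta_n$ is tight;

(ii) $\Theta_n-\omega_n\stackrel D\to\mathcal N(0,\Omega)$ along any subsequence on which $\Omega_n\to\Omega$;

(iii) if $\liminf_n\lambda_{\min}(\Omega_n)>0$, then $\Omega_n^{-1/2}(\Theta_n-\omega_n)\stackrel D\to\mathcal N(0,I_r)$.
\end{theorem}

If $\sup_n\|B_n\|<\infty$, Theorem \ref{main} applies to $B_n$ itself, which settles the case $k_n\asymp n$. It also applies to $\sqrt{N/k_n}\,B_n$, which gives the following result.

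\begin{theorem}[Rank normalization]\label{rank}
Suppose that Assumptions \ref{asa} and \ref{asb} hold, that $\sup_n\|B_n\|<\infty$, and that $k_n=\operatorname{rank}(B_n)\ge1$. Then:

(i) the sequence $\sqrt{N/k_n}\,\Theta_n$ is tight;

(ii) if $(N/k_n)\Omega_n\to\Omega$, then $\sqrt{N/k_n}\,(\Theta_n-\omega_n)\stackrel D\to\mathcal N(0,\Omega)$;

(iii) if $k_n/n\to0$, then $\sqrt{N/k_n}\,\omega_n\to0$ and, uniformly on the contours,
\begin{align*}
\frac N{k_n}C_n^1&=\frac{m'-m}{zz'(z'-z)}\cdot\frac1{k_n}\tr\big[(B\,\Sb(z)^{-1}\Sigma\,\Sb(z')^{-1})^2\big]+o(1),\\
\frac N{k_n}C_n^2&=\frac{zz'mm'}{k_n}\sum_{i=1}^nK_{ii}K'_{ii}+o(1).
\end{align*}
\end{theorem}

These two theorems contain Theorems 2.2, 2.3 and 2.4 and Proposition 1 of \cite{HYH}, that is, the large-rank, small-rank, unified and normalized statements. Appendix \ref{translate} matches the formulas. We do not need $H_n$ to converge, or the non-zero eigenvalues of $\Sigma_n$ and $B_n$ to stay away from zero.

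\begin{remark}\label{conventions}
Our assumptions spell out two conventions that are implicit in \cite{HYH}, and neither can simply be dropped. Take $\Sigma=I$ and $f(x)=x$. If the law of $X_{11}$ could vary freely with $n$, the rank-one statistic $N^{-1/2}\sum_j(|X_{1j}|^2-1)$ could fail to be asymptotically normal. If $X_{11}$ were real and $B$ purely imaginary, $\tr S_nB$ would vanish although the variance formula is positive.
\end{remark}

\begin{remark}\label{misprints}
The comparison reveals three misprints in the formulas of \cite{HYH}, and we prove the corrected ones. In the notation of that paper:
\begin{itemize}
\item[(a)] In $\zeta_n^1(z_1,z_2)$, the factor $\underline m_n^0(z_2)$ should be squared.
\item[(b)] In $C_n^2$ and its rescaled version, the coefficient of $\widetilde V_n^2(z_1,z_2)$ should contain $g_n(z_1)$ instead of $g_n(z_2)$.
\item[(c)] In $\omega_n(f)$, and only there, $\widetilde U_n^1(z,z)$ should be replaced by $z^{-3}\av{(\Sigma\Sb^{-1})\circ(\Sigma\Sb^{-2})}$.
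\end{itemize}
They can be detected without our proof. Without (b), the covariance kernel is not symmetric. Without (a) or (c), two terms that are added together scale differently under $(\Sigma,z)\mapsto(\lambda\Sigma,\lambda z)$.
\end{remark}

\subsection{Two examples}

\begin{example}
Let $B=I$. Differentiating $\av R=1-b$ in $z$ gives $db/dz=-b^2g$, and then $dR/dz=\dot R$. By \eqref{basic},
\[
C_n^1=-\partial_z\partial_{z'}\log(1-a)=\frac{(\partial_zm)(\partial_{z'}m')}{(m-m')^2}-\frac1{(z-z')^2},
\]
which is the kernel of \cite{BS04}.
\end{example}

\begin{example}
Let $B$ be general and put $B_\Sigma=\Sigma^{1/2}B\Sigma^{1/2}$. As $z\to\infty$, we have $R=-z^{-1}\Sigma+O(z^{-2})$ and $\dot R=z^{-2}B_\Sigma+O(z^{-3})$. For $f(x)=x$ this gives $\omega_n(f)=0$ and $\Omega_n=\upsilon_X\av{B_\Sigma^2}+\mu_X\av{B_\Sigma\circ B_\Sigma}$, the exact variance of $\tr S_nB$. For $f(x)=x^2$ it gives $\omega_n(f)=(\upsilon_X-1)\av{\Sigma^2B}+\mu_X\av{\Sigma\circ B_\Sigma}$, in agreement with Example 2 of \cite{HYH}.
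\end{example}

\appendix

\section{Auxiliary Lemmas}\label{aux}

\begin{lemma}[{\cite{YBK88,BY93}; see also \cite[Chapter 5]{BS10}}]\label{BY}
Under Assumption \ref{asa}, the largest eigenvalue of $N^{-1}X_nX_n^*$ tends to $(1+\sqrt c)^2$ in probability. If $c<1$, the smallest tends to $(1-\sqrt c)^2$ in probability.
\end{lemma}

\begin{lemma}[{\cite[Corollary 3.1 and the remarks after it]{HH80}}]\label{MCLT}
For each $n$, let $(Z_j)_{j\le N}$ be real square-integrable martingale differences. Suppose that $\sum_j\E_{j-1}Z_j^2$ tends in probability to a constant $\sigma^2\ge0$, and that $\sum_j\E[Z_j^2;|Z_j|>\eps]\to0$ for every $\eps>0$. Then $\sum_jZ_j\stackrel D\to\mathcal N(0,\sigma^2)$.
\end{lemma}

The third lemma concerns the centered quadratic forms
\[
q_j(A)=N^{-1}(x_j^*Ax_j-\tr A).
\]
Its second part takes the place of a truncation of $X_n$.

\begin{lemma}\label{quad}
Let $A$ and $\tilde A$ be functions of $x_1,\dots,x_{j-1}$.

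(i) We have $\E_{j-1}q_j(A)=0$, $\E_{j-1}|q_j(A)|^2\le CN^{-2}\|A\|_F^2$, and
\[
N\,\E_{j-1}q_j(A)q_j(\tilde A)=\av{A\tilde A}+|\E X_{11}^2|^2\av{A\tilde A^\top}+\mu_X\av{A\circ\tilde A}.
\]

(ii) For each $C_0$, the variables $N|q_j(A)|^2$ are uniformly integrable over all $n$, $j$ and $A$ with $\|A\|_F^2\le C_0N$.
\end{lemma}

\begin{proof}
By conditioning, we may take the matrices to be non-random. The identity in (i) follows by expanding the product, since only terms in which every index is repeated have non-zero mean. Taking $\tilde A=A^*$ gives the bound.

For (ii), write $x=x_j$. We must show that $|x^*Ax-\tr A|^2$ is uniformly integrable over $\|A\|_F\le1$. Let $\hat x$ be obtained by truncating the entries of $x$ at level $\ell$ and centering them, and put $\check x=x-\hat x$. Then
\[
x^*Ax=\hat x^*A\hat x+(\hat x^*A\check x+\check x^*Ax).
\]
The moment inequality for quadratic forms in i.i.d.\ centered variables \cite[Lemma B.26]{BS10} gives
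\[
\E|\hat x^*A\hat x-\E\hat x^*A\hat x|^4\le C\|A\|_F^4\,\E|\hat x_1|^8\le C\ell^8 .
\]
If the pairs $(u_i,v_i)$ are i.i.d.\ and centered, expanding as in (i) gives
\[
\operatorname{Var}(u^*Av)\le2\|A\|_F^2\big(\E|u_1|^4\,\E|v_1|^4\big)^{1/2}.
\]
Since $\E|\check x_1|^4\to0$ as $\ell\to\infty$, the variable $x^*Ax-\tr A$ is the sum of a term bounded in $L^4$ and a term that is arbitrarily small in $L^2$, uniformly in $n$ and $A$. This proves (ii).
\end{proof}

We also use the discrete Gronwall inequality: if $0\le h_k\le\alpha+CN^{-1}\sum_{j<k}h_j$ for $1\le k\le N$, then $h_k\le e^C\alpha$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Invertibility along the path}

Put $t_j=j/N$, $W_j=N^{-1}\sum_{i\le j}x_ix_i^*$ and $y_j=N^{-1/2}\Sigma^{1/2}x_j$. The path \eqref{path} is
\[
D_j=\Sigma^{1/2}\big(W_j+(1-t_j)bI\big)\Sigma^{1/2}-zI,
\]
so $D_0=M^{-1}$ and $D_N=S_n-zI$. Each step passes through a predictable matrix $D_j^-$:
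\begin{equation}\label{step}
D_{j-1}=D_j^-+N^{-1}b\,\Sigma,\qquad D_j=D_j^-+y_jy_j^* .
\end{equation}

For $\eta>0$, let $\G_j$ be the event that
\[
\big((\sqrt{t_i}-\sqrt{c_n})_+^2-\eta\big)I\preceq W_i\preceq\big((\sqrt{t_i}+\sqrt{c_n})^2+\eta\big)I\qquad\text{for all }i\le j,
\]
and put $\G=\G_N$. The event $\G_0$ is sure. We claim that $\mathbb P(\G)\to1$. For fixed $t\in(0,1]$, apply Lemma \ref{BY} to the first $\lfloor Nt\rfloor$ columns. It gives both bounds at $i=\lfloor Nt\rfloor$, with $\eta/2$ in place of $\eta$ and with probability tending to one; the lower bound is trivial if $t\le c$. Since $W_i$ increases with $i$ and the bounds are uniformly continuous in $t_i$, a sufficiently fine finite grid of values of $t$ proves the claim.

\begin{lemma}\label{stable}
Let $\mathcal K\subset\mathbb C\setminus[d_-,d_+]$ be compact, and let $\eta$ be small enough. For large $n$ and $z,z'\in\mathcal K$,
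\[
\|D_j^{-1}\|\le C\ \text{ on }\G_j,\qquad \|(D_j^-)^{-1}\|\le C\ \text{ on }\G_{j-1},\qquad C^{-1}\le|b|\le C,\qquad |a|\le1-C^{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{support}, $b$ is analytic near $\mathcal K$. After enlarging $\mathcal K$ slightly, it suffices by continuity to treat non-real points. Taking $z'=\bar z$ in \eqref{basic} gives
\begin{equation}\label{gap}
1-\av{RR^*}=\frac{|m|^2\Im z}{\Im m}=|b|^2\Big(\int\Big|\frac z{z-x}\Big|^2d\underline F(x)\Big)^{-1}>0 .
\end{equation}
By the Cauchy--Schwarz inequality, $|1-b|=|\av R|\le(c_n\av{RR^*})^{1/2}\le\sqrt{c_n}$. We combine this with the identities
\[
(\sqrt t\pm\sqrt{c_n})^2+(1-t)(1\pm\sqrt{c_n})=(1\pm\sqrt{c_n})^2\mp\sqrt{c_n}\,(1-\sqrt t)^2 .
\]
On $\G_j$ they give
\begin{equation}\label{sandwich}
\big((1-\sqrt{c_n})^2-\eta\big)I\preceq W_j+(1-t_j)(\Re b)I\preceq\big((1+\sqrt{c_n})^2+\eta\big)I,
\end{equation}
where the lower bound is asserted only for $c_n<1$. When $t_j<c_n<1$, that bound follows instead from $W_j\succeq0$ and $1-t_j\ge1-\sqrt{c_n}$.

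There is $\kappa>0$ such that each $z\in\mathcal K$ falls under one of the following cases. Take $\eta$ with $\eta\sup_n\|\Sigma_n\|\le\kappa/4$.
\begin{itemize}
\item If $|\Im z|\ge\kappa$, the integral formula for $b$ gives $\Im b/\Im z\le0$. Hence $-\operatorname{sgn}(\Im z)\Im D_j\succeq\kappa I$.
\item If $\Re z\le-\kappa$, the same formula gives $\Re b\ge0$. Hence $\Re D_j\succeq\kappa I$.
\item If $\Re z\ge d_++\kappa$, then \eqref{sandwich} gives $-\Re D_j\succeq(\kappa/2)I$.
\item If $d_->0$ and $\Re z\le d_--\kappa$, then $c_n<1$ and \eqref{sandwich} gives $\Re D_j\succeq(\kappa/2)I$.
\end{itemize}
In every case $|v^*D_jv|\ge\kappa/2$ for unit vectors $v$, so $\|D_j^{-1}\|\le2/\kappa$. The bound for $D_j^-$ follows because $\|D_j^--D_{j-1}\|=O(N^{-1})$.

Taking $j=0$ gives $\|M\|\le C$, so $1/b=1+\av{\Sigma M}$ is bounded. The integral in \eqref{gap} is bounded by \eqref{support}, its integrand being $1$ at $x=0$. Thus $\av{RR^*}\le1-C^{-1}$, and the Cauchy--Schwarz inequality gives the bound on $a$.
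\end{proof}

Fix $\eta$ so small that Lemma \ref{stable} holds on $\Gamma$ and that, on $\G$, the spectrum of $S_n$ lies inside $\Gamma$. All estimates below are uniform in the indices $j,k\le N$ and in $z,z'\in\Gamma$.

\subsection{The perturbed recursion}

We bring in $B$ through a parameter $s$. In $D_j$, $D_j^-$, $M$ and $R$, replace
\[
zI\ \text{ by }\ zI+sB,\qquad b\ \text{ by }\ b(s)=b-sb^2g .
\]
Then \eqref{step} remains valid. A dot denotes the derivative at $s=0$. Exact identities below hold for $s$ near $0$, and all estimates are made at $s=0$.

The derivative of $R$ is $bK+(\dot b/b)(R-R^2)$, which is the matrix $\dot R$ of \eqref{Rdot}. By \eqref{basic} and the definition of $g$, we have $\av{\dot R}=b^2g=-\dot b$. Hence
\begin{equation}\label{start}
\av{R(s)}+b(s)-1=O(s^2),
\end{equation}
which is the reason for our choice of $b(s)$.

For matrix functions of $s$ we use the submultiplicative seminorm
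\[
\|A\|_\bullet=\|A\|+N^{-1/2}\|\dot A\|_F .
\]
Matrix error terms $O(\cdot)$ refer to this seminorm, so relations containing them may be differentiated. Define
\[
R_j=b\,\Sigma^{1/2}(D_j^-)^{-1}\Sigma^{1/2}\ \text{ on }\G_{j-1},\qquad T_j=b\,\Sigma^{1/2}D_j^{-1}\Sigma^{1/2}\ \text{ on }\G_j,
\]
and set these matrices to zero elsewhere. Then $R_j$ is predictable and $T_0=R$. Lemma \ref{stable} and $\|B\|_F\le C\sqrt N$ give $|g|\le C$. Since the derivative of $D^{-1}$ is $-D^{-1}\dot DD^{-1}$, they also give
\begin{equation}\label{bounded}
\|R_j\|_\bullet+\|T_j\|_\bullet\le C\qquad\text{everywhere.}
\end{equation}
We make no further use of the size of $B$. Put
\[
\eps_j=q_j(R_j),\qquad \delta_j=\av{R_j}+b-1,\qquad \xi_j=\eps_j+\delta_j,\qquad \beta_j=(1+\xi_j)^{-1}.
\]
On $\G$ we have
\begin{equation}\label{beta}
1+\xi_j=b\big(1+y_j^*(D_j^-)^{-1}y_j\big),\qquad b\beta_j=1-y_j^*D_j^{-1}y_j,
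\end{equation}
and $\|x_j\|^2\le N\|W_j\|\le CN$. Therefore $\beta_j$ is bounded on $\G$, and so is $q_j(A)$ whenever $\|A\|\le C$.

Apply the Sherman--Morrison formula and the resolvent identity to \eqref{step}. On $\G$ we obtain
\begin{equation}\label{update}
\begin{aligned}
T_j&=R_j-N^{-1}\beta_jR_jx_jx_j^*R_j,\\
T_{j-1}&=R_j-N^{-1}R_jT_{j-1}=R_j-N^{-1}R_j^2+O(N^{-2}).
\end{aligned}
\end{equation}
Summing $T_j-T_{j-1}$ over $1\le j<k$ and using $R_k=T_{k-1}+O(N^{-1})$ gives
\begin{equation}\label{recursion}
R_k=R-\frac1N\sum_{j<k}R_j(\beta_jx_jx_j^*-I)R_j+O(N^{-1}).
\end{equation}

For a scalar random variable $Y$, write $\|Y\|_p=(\E[|Y|^p;\G])^{1/p}$. Let $A_j$ be predictable with $\|A_j\|_F\le C\sqrt N$. Lemma \ref{quad}(i) and the orthogonality of martingale differences give
\begin{equation}\label{Q1}
\|q_j(A_j)\|_2\le CN^{-1/2},\qquad \Big\|\sum_{j<k}q_j(A_j)\Big\|_2\le C .
\end{equation}
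Splitting according to whether $N|q_j(A_j)|^2$ exceeds a large constant, Lemma \ref{quad}(ii) gives
\begin{equation}\label{Q2}
\|q_j(A_j)Y\|_2=o(N^{-1/2})\qquad\text{if $|Y|\le C$ on $\G$ and $\|Y\|_2=o(1)$.}
\end{equation}

\subsection{Three estimates along the path}

We show that the trace and the diagonal of $R_j$ barely move, whereas $\av{R_jR_j'}$ follows the equation $dv/dt=v^2$.

\begin{lemma}[The trace]\label{trace}
We have $\|\delta_j\|_2+\|\dot\delta_j\|_2=o(N^{-1/2})$ and $\|\beta_j-1\|_2+\|\dot\beta_j\|_2=O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\gamma_j=q_j(R_j^2-\av{R_j^2}R_j)$ and $\rho_j=\gamma_j-\av{R_j^2}\delta_j$. Both are bounded on $\G$. Since $\beta_j-1=-\beta_j\xi_j$,
\[
\av{R_j(\beta_jx_jx_j^*-I)R_j}=\beta_j\big(q_j(R_j^2)-\av{R_j^2}\xi_j\big)=\beta_j\rho_j .
\]
By \eqref{start} and \eqref{recursion}, the relation
\begin{equation}\label{delta}
\delta_k=-\frac1N\sum_{j<k}\beta_j\rho_j+O(N^{-1})
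\end{equation}
holds on $\G$, as does its derivative at $s=0$. Now
\[
\beta_j\rho_j=\gamma_j-\beta_j\eps_j\gamma_j+O(|\delta_j|).
\]
We bound the sum of the first terms by \eqref{Q1} and each second term by \eqref{Q2}. This gives
\[
\|\delta_k\|_2\le o(N^{-1/2})+\frac CN\sum_{j<k}\|\delta_j\|_2 .
\]
By Gronwall's inequality, $\|\delta_k\|_2=o(N^{-1/2})$. It follows that $\|\beta_j-1\|_2$ and $\|\rho_j\|_2$ are $O(N^{-1/2})$.

Since $\dot\beta_j=-\beta_j^2(\dot\eps_j+\dot\delta_j)$, the derivative of $\beta_j\rho_j$ is
\[
\dot\gamma_j+(\beta_j-1)\dot\gamma_j-\beta_j^2\rho_j\dot\eps_j+O(|\delta_j|+|\dot\delta_j|).
\]
By \eqref{bounded}, both $\dot\gamma_j$ and $\dot\eps_j$ have the form $q_j(A_j)$ with $A_j$ predictable and $\|A_j\|_F\le C\sqrt N$. So \eqref{Q1} applies to the sum of the first terms, and \eqref{Q2} applies to the second and third terms. The derivative of \eqref{delta} and Gronwall's inequality now give $\|\dot\delta_k\|_2=o(N^{-1/2})$. The bound on $\dot\beta_j$ follows.
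\end{proof}

Let $|A|_d=(N^{-1}\sum_i|A_{ii}|^2)^{1/2}$. This seminorm comes from an inner product, and it satisfies $|A|_d\le N^{-1/2}\|A\|_F$ and $|\av{A\circ\tilde A}|\le|A|_d|\tilde A|_d$.

\begin{lemma}[The diagonal]\label{diag}
We have $\big\||R_k-R|_d+|\dot R_k-\dot R|_d\big\|_1=O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\mathbf e_i$ be the coordinate vectors. For predictable $A$ and $\tilde A$, the bound $\E|v^*x_j|^4\le C\|v\|^4$ gives
\[
\E_{j-1}|Ax_jx_j^*\tilde A|_d^2\le\frac CN\sum_i\|A^*\mathbf e_i\|^2\|\tilde A\mathbf e_i\|^2 .
\]
The right side is bounded if one matrix has bounded spectral norm and the other has Frobenius norm $O(\sqrt N)$. Hence $Y_j=R_jx_jx_j^*R_j$ satisfies $\E|Y_j|_d^2+\E|\dot Y_j|_d^2\le C$. The summand in \eqref{recursion} and its derivative are
\[
(Y_j-\E_{j-1}Y_j)+(\beta_j-1)Y_j\qquad\text{and}\qquad(\dot Y_j-\E_{j-1}\dot Y_j)+(\beta_j-1)\dot Y_j+\dot\beta_jY_j .
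\]
Measured in $|\cdot|_d$, the martingale differences sum to $O(\sqrt N)$ in $L^2$, by orthogonality. Each remaining term is $O(N^{-1/2})$ in $\|\cdot\|_1$, by Lemma \ref{trace} and the Cauchy--Schwarz inequality. Dividing the sums by $N$ proves the lemma.
\end{proof}

Give the primed quantities their own parameter $s'$, so that $u_j=\av{R_jR_j'}$ and $a=\av{RR'}$ are functions of $(s,s')$. Write $\partial$ and $\partial'$ for the two partial derivatives, and put
\[
|h|_*=\big(|h|+|\partial h|+|\partial'h|+|\partial\partial'h|\big)\big|_{s=s'=0}.
\]
This seminorm is submultiplicative by the Leibniz rule. If $A$ depends only on $s$ and $A'$ only on $s'$, then $|\av{AA'}|_*\le C\|A\|_\bullet\|A'\|_\bullet$. In particular, $|u_j|_*+|a|_*\le C$.

\begin{lemma}[The product]\label{riccati}
Let $v(t)=a/(1-ta)$. Then $\big\||u_k-v(t_k)|_*\big\|_1=O(N^{-1/2})$. Consequently,
\begin{equation}\label{log}
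\bigg\|\,\Big|\frac1N\sum_{j=1}^Nu_j+\log(1-a)\Big|_*\bigg\|_1=O(N^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Scalar errors $O(N^{-1})$ in this proof refer to $|\cdot|_*$. Multiply each formula in \eqref{update} by its primed copy and take traces. On $\G$ this gives
\begin{equation}\label{increment}
N\big(\av{T_jT_j'}-\av{T_{j-1}T_{j-1}'}\big)=u_j^2+w_j+O(N^{-1}),
\end{equation}
where
\begin{align*}
w_j={}&\beta_j\beta_j'\big(u_j+q_j(R_jR_j')\big)\big(u_j+q_j(R_j'R_j)\big)-u_j^2\\
&-(\beta_j-1)\av{R_jR_j'R_j}-\beta_jq_j(R_jR_j'R_j)-(\beta_j'-1)\av{R_j'R_jR_j'}-\beta_j'q_j(R_j'R_jR_j').
\end{align*}
Let $\Pi$ stand for any of the four matrix products inside $q_j$. By \eqref{bounded},
\[
\|\Pi\|+|\av\Pi|_*\le C,\qquad \|\partial\Pi\|_F+\|\partial'\Pi\|_F\le C\sqrt N,\qquad\|\partial\partial'\Pi\|_F\le CN .
\]
Call $\beta_j-1$, $\beta_j'-1$ and the four variables $q_j(\Pi)$ \emph{small factors}. They are bounded on $\G$. By \eqref{Q1} and Lemma \ref{trace}, they and their first derivatives are $O(N^{-1/2})$ in $\|\cdot\|_2$. The mixed derivatives of $\beta_j$ and $\beta_j'$ vanish, and $\E|q_j(\partial\partial'\Pi)|^2\le C$ by Lemma \ref{quad}(i).

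Expand $w_j$ as a polynomial in the small factors and the traces $\av\Pi$. Every monomial contains a small factor. Apply $1$, $\partial$, $\partial'$ or $\partial\partial'$ by the Leibniz rule. In each resulting term, all factors are bounded on $\G$ except for at most two differentiated small factors. By the Cauchy--Schwarz inequality, the term is $O(N^{-1/2})$ in $\|\cdot\|_1$, unless it has just one small factor and that factor carries both derivatives. Such an exceptional term is a bounded predictable multiple of $q_j(\partial\partial'\Pi)$, and is therefore a martingale difference with bounded second moment. For terms of either kind, the sum over $j<k$ is $O(\sqrt N)$ in $\|\cdot\|_1$. Hence
\[
\bigg\|\,\Big|\sum_{j<k}w_j\Big|_*\bigg\|_1=O(\sqrt N).
\]

Summing \eqref{increment} gives the first of the relations
\[
u_k=a+\frac1N\sum_{j<k}(u_j^2+w_j)+O(N^{-1}),\qquad v(t_k)=a+\frac1N\sum_{j<k}v(t_j)^2+O(N^{-1}).
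\]
The second holds because $dv/dt=v^2$ and, by Lemma \ref{stable}, $|v(t)|_*\le C$ on $[0,1]$. Subtract them and use $|u_j^2-v(t_j)^2|_*\le C|u_j-v(t_j)|_*$. Gronwall's inequality gives the first claim. Then \eqref{log} follows from $\int_0^1v(t)\,dt=-\log(1-a)$.
\end{proof}

\subsection{The martingale and the bias}

In the real case, $R_j$ and $\dot R_j$ are complex symmetric. So in both cases, if $A$ and $\tilde A$ are among $R_j$, $\dot R_j$ and $\dot R_j'$, Lemma \ref{quad}(i) reads
\begin{equation}\label{cov}
N\,\E_{j-1}q_j(A)q_j(\tilde A)=\upsilon_X\av{A\tilde A}+\mu_X\av{A\circ\tilde A}.
\end{equation}

\begin{proposition}\label{representation}
Let $G=(S_n-zI)^{-1}$. Uniformly in $z\in\Gamma$,
\[
\Big\|\tr(M-G)B-\sum_{j=1}^Nq_j(\dot R_j)-e_n(z)\Big\|_1\to0 .
\]
\end{proposition}

\begin{proof}
On $\G$, \eqref{step} and \eqref{beta} give
\[
\frac{\det D_N}{\det D_0}=\prod_{j=1}^N\frac{\det D_j/\det D_j^-}{\det D_{j-1}/\det D_j^-}=\prod_{j=1}^N\frac{1+\xi_j}{b\,\det(I+R_j/N)} .
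\]
Take logarithmic derivatives at $s=0$. Since $\tr\Sigma M=N(1/b-1)$, we get
\[
\tr(M-G)B-N\dot b\Big(\frac1b-1\Big)=\sum_{j=1}^N\Big(\beta_j\dot\xi_j-\frac{\dot b}b-\av{\dot R_j(I+R_j/N)^{-1}}\Big).
\]
The last trace equals $\av{\dot R_j}-N^{-1}\av{\dot R_jR_j}+O(N^{-2})$. Also $\av{\dot R_j}+\dot b=\dot\delta_j$ and $\beta_j\dot\xi_j-\dot\delta_j=\dot\eps_j-\beta_j\xi_j\dot\xi_j$. Therefore
\begin{equation}\label{key}
\tr(M-G)B=\sum_{j=1}^N\dot\eps_j-\sum_{j=1}^N\beta_j\xi_j\dot\xi_j+\frac1N\sum_{j=1}^N\av{\dot R_jR_j}+O(N^{-1}).
\end{equation}
The first sum is the required martingale, because $\dot\eps_j=q_j(\dot R_j)$.

By Lemma \ref{trace} and \eqref{Q2}, both $\beta_j\xi_j-\eps_j=(\beta_j-1)\eps_j+\beta_j\delta_j$ and $\dot\xi_j-\dot\eps_j=\dot\delta_j$ are $o(N^{-1/2})$ in $\|\cdot\|_2$. Hence the second sum differs by $o(1)$ in $\|\cdot\|_1$ from $N^{-1}\sum_jZ_j$, where $Z_j=N\eps_j\dot\eps_j$. The $Z_j$ are uniformly integrable by Lemma \ref{quad}(ii). Splitting them at a level $\ell$ gives
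\[
\E\Big|\frac1N\sum_j(Z_j-\E_{j-1}Z_j)\Big|\le\frac{\ell}{\sqrt N}+2\max_j\E\big[|Z_j|;|Z_j|>\ell\big],
\]
so we may replace $Z_j$ by $\E_{j-1}Z_j$. By \eqref{cov}, the last two sums in \eqref{key} then contribute
\[
-\frac{\upsilon_X-1}N\sum_j\av{\dot R_jR_j}-\frac{\mu_X}N\sum_j\av{\dot R_j\circ R_j}.
\]
At $z'=z$ we have $\av{\dot R_jR_j}=\partial u_j$ and $-\partial\log(1-a)=\av{\dot RR}/(1-a)$. So \eqref{log} and Lemma \ref{diag} show that this contribution is $e_n(z)+o(1)$ in $\|\cdot\|_1$.
\end{proof}

\subsection{Completion of the proof}

Lemma \ref{stable} and \eqref{bounded} show that $e_n$, $C_n^1$ and $C_n^2$ are bounded. Hence so are $\omega_n$ and $\Omega_n$. Every subsequence thus has a further subsequence on which $\Omega_n$ converges, and parts (i) and (iii) follow from (ii).

To prove (ii), let $f=\sum_k\alpha_kf_k$ with $\alpha\in\mathbb R^r$, and put
\[
F_j=\frac1{2\pi i}\oint_\Gamma f(z)\dot R_j(z)\,dz .
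\]
This matrix is predictable and satisfies $\|F_j\|_F\le C\sqrt N$. It is Hermitian because $\dot R_j(\bar z)=\dot R_j(z)^*$. Thus the $q_j(F_j)$ are real martingale differences. On $\G$, Cauchy's formula gives $\Theta_n(f)=\frac1{2\pi i}\oint_\Gamma f(z)\tr(M-G)B\,dz$. By Proposition \ref{representation}, Fubini's theorem and $\mathbb P(\G)\to1$,
\[
\Theta_n(f)-\omega_n(f)=\sum_{j=1}^Nq_j(F_j)+o_{\mathbb P}(1).
\]
By \eqref{cov}, the sum of the conditional variances is
\[
-\frac1{4\pi^2}\oint_\Gamma\oint_\Gamma f(z)f(z')\,\frac1N\sum_{j=1}^N\big(\upsilon_X\,\partial\partial'u_j+\mu_X\av{\dot R_j\circ\dot R_j'}\big)\,dz\,dz' .
\]
Since $-\partial\partial'\log(1-a)=C_n^1$, this equals $\alpha^\top\Omega_n\alpha+o_{\mathbb P}(1)$ by \eqref{log} and Lemma \ref{diag}. Finally, Lemma \ref{quad}(ii) gives the Lindeberg condition:
\[
\sum_j\E\big[q_j(F_j)^2;|q_j(F_j)|>\eps\big]\le\max_j\E\big[Nq_j(F_j)^2;Nq_j(F_j)^2>N\eps^2\big]\to0 .
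\]
Lemma \ref{MCLT} and the Cram\'er--Wold device complete the proof. \qed

\section{Proof of Theorem \ref{rank} and Comparison of the Formulas}\label{translate}

\subsection{Proof of Theorem \ref{rank}}

The matrix $\hat B=\sqrt{N/k_n}\,B$ satisfies $\|\hat B\|_F^2\le N\|B\|^2$. The vectors $\Theta_n$ and $\omega_n$ are linear in $B$, and $\Omega_n$ is quadratic in $B$. So (i) and (ii) are Theorem \ref{main} applied to $\hat B$.

For (iii), let hats denote quantities built from $\hat B$. For every matrix $A$, we have $|\av{A\hat B}|\le C\|A\|\sqrt{k_n/N}$. Hence $\hat g$, $\av{\hat KR'}$ and $\av{\hat K\circ R}=\av{\hat K\operatorname{diag}(R)}$ tend to zero uniformly. By \eqref{Rdot},
\[
\hat e_n=o(1),\qquad \hat C_n^1=\frac{bb'\av{\hat K\hat K'}}{1-a}+o(1),\qquad \hat C_n^2=bb'\av{\hat K\circ\hat K'}+o(1).
\]
These are the stated formulas, because $M=-z^{-1}\Sb^{-1}$ and, by \eqref{basic},
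\begin{equation}\label{coefficients}
bb'=zz'mm',\qquad\frac{bb'}{1-a}=\frac{zz'(m'-m)}{z'-z},\qquad \frac{bb'}{(1-a)^2}=\frac{zz'(m'-m)^2}{mm'(z'-z)^2}.
\end{equation}
At $z'=z$, the difference quotients are read as derivatives. \qed

\subsection{The formulas of Hu, Yang and Han}

What remains is a change of notation. The functions defined in \cite[Section 2.2]{HYH}, evaluated at $z$ or at $(z_1,z_2)=(z,z')$, satisfy
\[
P_n=z^2\av K,\qquad mQ_n=z^2\av{RK},\qquad g_n=g,
\]
and
\begin{align*}
-bV_n^1&=\av{RK'},& b^2V_n^2&=\av{R^2K'},& V_n^3&=\av{KK'},\\
-bb'^2U_n^1&=\av{RR'^2},& b^2b'^2U_n^2&=\av{R^2R'^2},& a_n&=\av{RR'}.
\end{align*}
The last six identities also hold for the functions with a tilde, once a Hadamard product is placed between the unprimed and the primed factor.

\emph{The covariance.} Put $L=K+gR^2$, so that $\dot R=b(L-gR)$. Substituting this in $C_n^1$ gives
\[
C_n^1=\frac{bb'}{1-a}\av{LL'}+\frac{bb'}{(1-a)^2}\Big(\av{RL'}\av{LR'}-g\av{RL'}-g'\av{LR'}+gg'a\Big).
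\]
Here
\begin{align*}
\av{LL'}&=V_n^3(z,z')+b'^2g'V_n^2(z',z)+b^2gV_n^2(z,z')+b^2b'^2gg'U_n^2(z,z'),\\
\av{RL'}&=zm\big(V_n^1(z,z')+z'^2m'^2g'U_n^1(z,z')\big)=zm\,\zeta_n^1(z,z'),
\end{align*}
and likewise $\av{LR'}=z'm'\zeta_n^1(z',z)$, with $\zeta_n^1$ as in Remark \ref{misprints}(a). By \eqref{coefficients}, this is the function $C_n^1$ of \cite{HYH}. Similarly,
\[
C_n^2=zz'mm'\av{(K+gR^2-gR)\circ(K'+g'R'^2-g'R')}
\]
expands into the nine terms of their $C_n^2$, with the correction in Remark \ref{misprints}(b).

\emph{The bias.} Since $R^2-R=-m\Sigma\Sb^{-2}$,
\begin{align*}
\av{\dot RR}&=\frac{m^2}z\bigg(\frac{mP_n\av{\Sigma^2\Sb^{-3}}}{1-a(z,z)}-Q_n\bigg),\\
\av{\dot R\circ R}&=z^2m^2\bigg(\frac{mP_n\,z^{-3}\av{(\Sigma\Sb^{-1})\circ(\Sigma\Sb^{-2})}}{1-a(z,z)}-\widetilde V_n^1(z,z)\bigg).
\end{align*}
Inserting these in $e_n$ and writing $\av{h(\Sigma)}=c_n\int h\,dH_n$ gives their $\omega_n(f)$, with the correction in Remark \ref{misprints}(c).

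\emph{The limits.} In \cite{HYH} it is also assumed that $H_n$ converges weakly, and the scalar coefficients of the kernels contain the limit of $m$ in place of $m$. Under that assumption $F^{c_n,H_n}$ converges weakly \cite{BS04}, so by \eqref{support} $m$ converges uniformly on the contours. On two disjoint contours, the substitution therefore changes the kernels by $o(1)$, in either normalization.

In $(N/k_n)C_n^1$ and $(N/k_n)C_n^2$, every term other than those with $V_n^3$ and $\widetilde V_n^3$ contains two traces that are linear in $B$. Normalizing both by $k_n$ leaves a factor $k_n/N$. If $k_n/n\to\tau$, this factor tends to the coefficient $c\tau$ of their unified theorem.

Finally, the covariance matrices in \cite{HYH} are defined as integrals of the limits of the kernels. Whenever those limits exist, bounded convergence gives the convergence of $\Omega_n$ or $(N/k_n)\Omega_n$ required in Theorems \ref{main} and \ref{rank}, with the same limit.

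\end{document}
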